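\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\diam}{diam}
\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Dense subgroups of isometry groups of Urysohn spaces]{A Characterization of Dense Subgroups of Isometry Groups of Urysohn Spaces}
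\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a countable group embeds densely in the isometry group of the Urysohn space if and only if it is mixed identity free. In particular, this isometry group has a dense locally finite $p$-subgroup for every prime $p$. We also show that a countable locally finite group embeds densely in the isometry group of the rational Urysohn space if and only if it is omnigenous. The same characterization holds for every Urysohn $\Delta$-metric space with $|\Delta|\geq 2$, for the random graph and the Henson graphs, and for every nontrivial transitive free homogeneous structure in a finite relational language. This answers a question of Etedadialiabadi, Gao, Le Ma\^itre and Melleray.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism groups of many homogeneous structures have dense locally finite subgroups. For the random graph $\mathcal R$ this is due to Bhattacharjee--Macpherson \cite{BM}, for the Urysohn space $\U$ to Vershik (see Pestov \cite{P}), and for the rational Urysohn space $\mathbb{QU}$ and free homogeneous structures it can be found in Siniora--Solecki \cite{SS}. Vershik conjectured that for $\U$ and $\mathcal R$ the subgroup can be taken to be Hall's universal locally finite group $\mathbb H$.

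Etedadialiabadi, Gao, Le Ma\^itre and Melleray \cite{EGLM} proved the conjecture, together with its analogues for the Urysohn $\Delta$-metric spaces $\U_\Delta$, the ultrametric Urysohn spaces and the Henson graphs. For countable locally finite $G$ and $|\Delta|\geq 2$ they obtained the implications
\[
G\text{ is omnigenous}\ \Rightarrow\ G\text{ embeds densely in }\Iso(\U_\Delta)\ \Rightarrow\ G\text{ is MIF},
\]
where MIF stands for mixed identity free (see Section~\ref{sec:prelim} for definitions). They showed that dense subgroups of $\Iso(\U)$ are MIF as well, and asked for a characterization of the dense locally finite subgroups of $\Iso(\U_\Delta)$. Since then, Gao--Ren \cite{GR} have embedded $\mathbb H$ densely in automorphism groups of continuous Urysohn structures, and Gao--Li \cite{GL} have shown that the class of countable omnigenous groups is Borel complete. Dense subgroups that are not locally finite were constructed by Cameron--Vershik \cite{CV} and Fima--Le Ma\^itre--Melleray--Moon \cite{FLMM}.

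In this paper we replace these sufficient conditions by characterizations. For $\U$ we can treat all countable groups.

\begin{thm}\label{thmA}
The following are equivalent for a countable group $G$:
\begin{enumerate}[(i)]
\item $G$ is MIF;
\item $G$ is isomorphic to a dense subgroup of $\Iso(\U)$;
\item the injective homomorphisms with dense image form a comeager subset of $\Hom(G,\Iso(\U))$.
\end{enumerate}
\end{thm}

For countable structures the answer is different.

\begin{thm}\label{thmB}
Let $M$ be either
\begin{enumerate}[(a)]
\item the space $\U_\Delta$, where $\Delta$ is a countable distance value set with $|\Delta|\geq2$, or
\item the Fra\"iss\'e limit of a free amalgamation class in a finite relational language, such that $\Aut(M)$ is transitive and $\Aut(M)\neq\Sym(M)$.
\end{enumerate}
The following are equivalent for a countable locally finite group $G$:
\begin{enumerate}[(i)]
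\item $G$ is omnigenous;
\item $G$ is isomorphic to a dense subgroup of $\Aut(M)$;
\item $G$ has a highly transitive action on a countably infinite set in which every finite subgroup has a regular orbit.
\end{enumerate}
\end{thm}

Case (a) includes $\mathbb{QU}$, and case (b) includes $\mathcal R$, the Henson graphs and the random hypergraphs. The implication (i)$\Rightarrow$(ii) in case (a) is \cite[Theorem 5.3]{EGLM}. Our main contribution is the converse, whose proof uses the classification of finite simple groups.

By \cite[\S6.2]{EGLM}, omnigenous groups are the same as the groups called $\infty$-MIF there. Thus Theorem~\ref{thmB} answers Question~1 of \cite{EGLM} affirmatively, although a negative answer was expected. It also shows that the groups $\Iso(\U_\Delta)$ with $|\Delta|\geq 2$ all have the same dense locally finite subgroups up to isomorphism. So the locally finite version of Question~2 of \cite{EGLM} has a negative answer. The second part of the next corollary confirms a guess made at the end of \cite[\S6.2]{EGLM}.

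\begin{cor}\label{corC}
The following groups embed densely in $\Iso(\U)$, but in $\Aut(M)$ for no $M$ as in Theorem~\ref{thmB}:
\begin{enumerate}
\item for every prime $p$, some countable locally finite $p$-group;
\item the stabilizer of a positive semi-orbit in the topological full group of any minimal homeomorphism of the Cantor space.
\end{enumerate}
\end{cor}

The hypothesis $|\Delta|\geq2$ is necessary, since the finitary symmetric group is dense in $S_\infty=\Iso(\U_{\{1\}})$ and is not omnigenous. We do not characterize the dense locally finite subgroups of $S_\infty$, or those of the isometry groups of ultrametric Urysohn spaces.

The proof of Theorem~\ref{thmA} adapts the quotient metric construction of Pestov \cite{P}, with the MIF property in place of residual finiteness of free groups. For Theorem~\ref{thmB}, we show that a failure of omnigeny forces a fixed finite subgroup to satisfy a linear relation on the natural module of every large chief factor. A rank estimate, modelled on the Dedekind--Artin proof of the independence of automorphisms, carries such relations to tensor powers, where they contradict density. The contrast between regular orbits and relations in group algebras is familiar from the theory of simple locally finite groups; see Hartley--Zalesski\u{\i} \cite{HZ} and Delcroix--Meierfrankenfeld \cite{DeM}. Our groups need not be simple, and we use no results of that theory.

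Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:U} proves Theorem~\ref{thmA}. In Section~\ref{sec:rich} we define rich actions and show that dense subgroups of $\Aut(M)$ act richly. In Section~\ref{sec:omni} we prove that a locally finite group with a rich action is omnigenous. Theorem~\ref{thmB} and Corollary~\ref{corC} are deduced in Section~\ref{sec:final}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homogeneous structures}
A \emph{distance value set} is a nonempty $\Delta\subseteq(0,\infty)$ such that $\min(s+t,\sup\Delta)\in\Delta$ whenever $s,t\in\Delta$. For countable $\Delta$, the finite metric spaces with nonzero distances in $\Delta$ have a Fra\"iss\'e limit $\U_\Delta$. A \emph{free amalgamation class} is a Fra\"iss\'e class of relational structures closed under the amalgams that identify no further points and add no further relations.

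The group $\Iso(\U)$ carries the topology of pointwise convergence. For a countable structure $M$, including $\U_\Delta$, the group $\Aut(M)$ carries the permutation group topology. So for ultrahomogeneous $M$, a subgroup is dense iff every isomorphism between finite substructures extends to one of its elements. We write $G_A$ for the pointwise stabilizer of a finite set or tuple $A$, and sometimes identify a tuple with its set of entries. For $M$ as in Theorem~\ref{thmB}, strong amalgamation implies that every orbit of $\Aut(M)_A$ outside $A$ is infinite.

\subsection{MIF groups and omnigenous groups}
A group $G$ is \emph{MIF} if for every nontrivial $w\in G*\langle t\rangle$ there is $g\in G$ with $w(g)\neq1$. In that case one $g$ can be chosen for any finite set of nontrivial words; see Hull--Osin \cite[Proposition 5.3]{HO} or \cite[\S6.2]{EGLM}.

\begin{defn}
Let $F\leq\Gamma$ be finite groups. A group $L\geq F$ \emph{covers} $(F,\Gamma)$ if some finite subgroup of $L$ containing $F$ has a homomorphism onto $\Gamma$ which is the identity on $F$. A locally finite group $G$ is \emph{omnigenous} if it covers $(F,\Gamma)$ for every finite $F\leq G$ and every finite $\Gamma\geq F$.
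\end{defn}

\begin{lem}\label{wreath}
Let $F\leq\Gamma$ be finite, and let $L\geq F$ be a locally finite group acting on a set $\Omega$. Let $Y\subseteq\Omega$ be a nonempty finite set whose translates $hY$, $h\in F$, are pairwise disjoint. Let $(\gamma,y)\mapsto\gamma\cdot y$ be any faithful action of $\Gamma$ on $Y$. Suppose that for every $\gamma\in\Gamma$ some element of $L$ acts as $\gamma$ on $Y$ and fixes $hY$ pointwise for all $h\in F\setminus\{1\}$. Then $L$ covers $(F,\Gamma)$.
\end{lem}

\begin{proof}
These elements and $F$ generate a finite group that induces the wreath product $\Gamma\wr F$ on $FY$. For $\gamma\in\Gamma$ define an element $\gamma^*$ of the base group by $\gamma^*(hy)=h((h^{-1}\gamma h)\cdot y)$. The map $\gamma\mapsto\gamma^*$ is an embedding, and $f\gamma^*f^{-1}=(f\gamma f^{-1})^*$ for $f\in F$. Hence $\gamma^*f\mapsto\gamma f$ is a homomorphism from $\Gamma^*\rtimes F$ onto $\Gamma$ which is the identity on $F$. Take the preimage of $\Gamma^*\rtimes F$.
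\end{proof}

We also need two elementary facts about simple groups.

\begin{lem}\label{simple}
Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item If $\pi:X\to S$ is an epimorphism and $N_1,\dots,N_k\unlhd X$ have trivial intersection, then $N_j\leq\ker\pi$ for some $j$.
\item If a conjugation invariant set $C\subseteq S$ has a nontrivial element and $e_1,e_2\in S\setminus\{1\}$, then some element of $C$ commutes with neither $e_1$ nor $e_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise the trivial group $[N_1,\dots,N_k]$ would map onto $S$.

(2) Suppose not. Since $C$ generates $S$, the set $C_1=C\setminus C_S(e_1)$ is nonempty, and $D=\langle C_1\rangle$ centralizes $e_2$. An element of $C$ either lies in $D$, or commutes with $e_1$ and so normalizes $C_1$. Thus $D\unlhd S$. Then $D=S$ and $e_2$ is central, a contradiction.
\end{proof}

\section{Dense Subgroups of $\Iso(\U)$}\label{sec:U}

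We use Uspenskij's construction \cite{U}: a separable metric space $X$ lies in a copy of $\U$ in such a way that the action of $\Iso(X)$ extends to an isometric action on that copy.

\begin{prop}\label{approx}
Let $G$ be a countable MIF group and $\pi\in\Hom(G,\Iso(\U))$. Let $S\subseteq G$ and $X\subseteq\U$ be finite, $u\in\Iso(\U)$, and $\varepsilon>0$. There are $g\in G$ and an injective $\pi'\in\Hom(G,\Iso(\U))$ such that
\[
d(\pi'(s)x,\pi(s)x)\leq\varepsilon\quad\text{and}\quad d(\pi'(g)x,ux)\leq\varepsilon\qquad(s\in S,\ x\in X).
\]
\end{prop}

\begin{proof}
Extend $\pi$ to $\hat G=G*\langle t\rangle$ by $\pi(t)=u$, and put $\Sigma=S\cup\{t\}$. Let $Y\subseteq\U$ be a finite set containing $X\cup\pi(\Sigma)X$, of diameter $D>0$. Choose $g\in G$ such that the evaluation $e:\hat G\to G$, $w\mapsto w(g)$, kills no nontrivial product of at most $D/\varepsilon$ elements of $\Sigma\cup\Sigma^{-1}$.

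Define a graph on $G\times Y$ with two kinds of edges. For $a\in G$ and distinct $y,y'\in Y$, join $(a,y)$ to $(a,y')$ by an edge of length $d(y,y')$. For $a\in G$, $s\in\Sigma$ and $x\in X$, join $(ae(s),x)$ to $(a,\pi(s)x)$ by an edge of length $\varepsilon$. Let $\rho$ be the path distance truncated at $D$. The edge lengths are bounded away from $0$, so $\rho$ is a metric. Left multiplication is a free isometric action of $G$.

We claim that $\rho((1,y),(1,y'))=d(y,y')$. Otherwise there is a path from $(1,y)$ to $(1,y')$ of length less than $d(y,y')$. It has at most $D/\varepsilon$ edges of the second kind. Lift it, starting at $(1,y)$, to the graph on $\hat G\times Y$ defined in the same way with $s$ in place of $e(s)$. The lift ends at some $(w,y')$ with $e(w)=1$, so $w=1$ by the choice of $g$. The map $(a,z)\mapsto\pi(a)z$ from $\hat G\times Y$ to $\U$ preserves the lengths of edges of the first kind and collapses edges of the second kind. Hence the path has length at least $d(y,y')$, a contradiction.

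Extend the action on $(G\times Y,\rho)$ to an action $\pi'$ on a copy of $\U$. By the claim and ultrahomogeneity, we may identify this copy with $\U$ so that $(1,y)=y$ for $y\in Y$. For $s\in\Sigma$ and $x\in X$, the point $\pi'(e(s))x=(e(s),x)$ is within $\varepsilon$ of $\pi(s)x$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The space $\Hom(G,\Iso(\U))$ is nonempty and closed in $\Iso(\U)^G$, so (iii) implies (ii). Dense subgroups of $\Iso(\U)$ are MIF by \cite[\S6.2]{EGLM}, so (ii) implies (i). Assume (i). By Proposition~\ref{approx}, the open sets $\{\pi:\pi(g)\neq1\}$ for $g\neq1$, and $\{\pi:\pi(G)\cap O\neq\emptyset\}$ for nonempty open $O\subseteq\Iso(\U)$, are dense. Letting $O$ range over a countable base gives (iii).
\end{proof}

\section{Rich Actions}\label{sec:rich}

Let $G$ act on a set. We call a pair $(x,y)$ of tuples \emph{linked} if $G=\langle G_x,G_y\rangle$ and every permutation of the entries of $x$ is induced by an element of $G_y$.

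\begin{defn}
The action is \emph{rich} if for every finite $F\leq G$ and all $r\geq2$ and $m\geq0$ there are $r$-tuples $x_0,\dots,x_m$ such that:
\begin{enumerate}
\item[(R1)] the entries of the tuples $hx_i$ ($h\in F$, $0\leq i\leq m$) are all distinct;
\item[(R2)] for each $i$, some element of $G$ sends $x_0$ to $x_i$ and fixes $hx_0$ for all $h\in F\setminus\{1\}$;
\item[(R3)] for each $i$, some $k_i\in G$ fixes $hx_l$ for all $(h,l)\neq(1,i)$, and $(x_i,k_ix_i)$ is linked.
\end{enumerate}
\end{defn}

In the rest of this section $M$ is as in Theorem~\ref{thmB}. In case (b), we say that $C$ is \emph{free from} $A$ if these sets are disjoint and no relation holds on a tuple from $A\cup C$ that meets both.

\begin{lem}\label{regular}
Let $F\leq\Aut(M)$ and $A\subseteq M$ be finite, and let $a\notin A$. The orbit $\Aut(M)_Aa$ has infinitely many points with trivial stabilizer in $F$.
\end{lem}

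\begin{proof}
It suffices to prove the following for each $g\in\Aut(M)\setminus\{1\}$, since we can then apply it successively to the nontrivial elements of $F$.
\begin{enumerate}
\item[$(\ast)$] There are a finite $A'\supseteq A$ and $a'\in\Aut(M)_Aa\setminus A'$ such that $g$ moves every point of $\Aut(M)_{A'}a'$.
\end{enumerate}

\emph{Case} (a). By \cite[\S6.1]{EGLM}, $\U_\Delta$ is \emph{discerning}: every $g\neq1$ moves a point in each orbit of $\Aut(M)_A$ outside $A$. Take $a'\in\Aut(M)_Aa$ with $\delta=d(a',ga')>0$. Let $\delta'=\min(2\delta,\sup\Delta)$ if $\delta\neq\sup\Delta$, and otherwise let $\delta'$ be any other element of $\Delta$. There is $u$ with $d(u,a')=\delta$ and $d(u,ga')=\delta'$. Put $A'=A\cup\{u,g^{-1}u\}$. Every $b\in\Aut(M)_{A'}a'$ satisfies $d(u,b)=\delta\neq\delta'=d(u,gb)$.

\emph{Case} (b). Let $n\geq2$ be least such that some relation holds on a tuple with exactly $n$ distinct entries. Call the set of entries of such a tuple an \emph{edge}. By transitivity and the minimality of $n$, any set of size $n-1$ extends to an edge.

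We first prove $(\ast)$ assuming that there is $c\notin A$ with $gc\notin A\cup\{c\}$ such that $a$ or $c$ is free from $A$. Enlarge $\{c\}$ to a set $C$ of size $n-1$ by adding a set free from $A\cup\{c,gc\}$. Put $A'=A\cup C\cup gC$. Adjoin a point $a'$ to $A'$ so that $a'$ is a copy of $a$ over $A$, the set $C\cup\{a'\}$ is an edge, and all related tuples containing $a'$ lie in $A\cup\{a'\}$ or in $C\cup\{a'\}$.

This structure is in the age of $M$. If $a$ is free from $A$, it is the free amalgam of $A'$ and $C\cup\{a'\}$ over $C$. If $c$ is free from $A$, then so is $C$; in that case amalgamate $A\cup\{a'\}$ with $C\cup\{a'\}$ over $a'$, and the result with $A'$ over $A\cup C$. So we may take $a'\in M$. For $b\in\Aut(M)_{A'}a'$, the set $C\cup\{b\}$ is an edge, while $gC\cup\{b\}$ is not, because $gc\notin A\cup C$. Hence $gb\neq b$.

Applied with $A=\emptyset$, this special case shows that $g$ moves infinitely many points. We can therefore apply it to $A\cup g^{-1}A$ and a point free from that set. This gives a point $c$, free from $A\cup g^{-1}A$, which $g$ moves. A third application, with this $c$, proves $(\ast)$ in general.
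\end{proof}

\begin{prop}\label{denserich}
Every dense subgroup $G\leq\Aut(M)$ acts richly on $M$.
\end{prop}

\begin{proof}
Fix $F$, $r$ and $m$, and a point $z$ with trivial stabilizer in $F$.

In case (a), choose $s\in\Delta$ as follows. If $\inf\Delta>0$, take $s\leq2\inf\Delta$. Otherwise take $s$ with $3s\leq d(z,hz)$ for all $h\in F\setminus\{1\}$. Call a set \emph{flat} if all its nonzero distances equal $s$, and call two sets \emph{apart} if all distances between them are at least $s/2$. In case (b), call a set \emph{flat} if no relation holds on a nonconstant tuple from it, and call two sets \emph{apart} if they are disjoint. In both cases every bijection between finite flat sets extends to an element of $G$, and the following hold.
\begin{enumerate}
\item If $Q\ni z$ is flat and its $F$-translates are pairwise disjoint, then any two disjoint subsets of $FQ$ are apart.
\item If $x$ is a flat tuple apart from a finite set $A$, we can adjoin to $A\cup x$ any finite number of disjoint copies of $x$ over $A$, so that their union with $x$ is flat and the result is in the age of $M$.
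\end{enumerate}
Statement (1) follows from the choice of $s$. Statement (2) is free amalgamation in case (b). In case (a) it holds because $|d(q,u)-d(q',u)|\leq s\leq d(q,u)+d(q',u)$ for all $u\in A$ and all $q,q'$ in $x$ or its copies.

Using Lemma~\ref{regular} one point at a time, choose a flat $r$-tuple $x_0\ni z$ whose entries lie in distinct regular $F$-orbits. Apply (2) to $x_0$ and $A=Fx_0\setminus x_0$ to obtain copies $x_1,\dots,x_m$. Realize them in $M$ one point at a time, each point in a new regular $F$-orbit. Then (R1) and (R2) hold, and $Q=x_0\cup\dots\cup x_m$ is flat. Next apply (2) to $x_i$ and $A=FQ\setminus x_i$. This gives $k_i\in G_A$ such that $k_ix_i$ is disjoint from $x_i$ and $x_i\cup k_ix_i$ is flat.

Call two flat $r$-tuples with distinct entries \emph{adjacent} if they are disjoint and their union is flat. It remains to show that adjacent tuples $x,y$ are linked. Clearly $G_y$ induces all permutations of $x$.

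We check that the adjacency graph is connected. In case (b), any two tuples have a common neighbour that is free from both. In case (a), given tuples $w,w'$, choose $n\geq2$ with $ns\geq\diam(w\cup w')$. Put $w_0=w$ and $w_n=w'$, and let $w_1,\dots,w_{n-1}$ consist of new points. Keep the distances on $w\cup w'$, join distinct points of each $w_t\cup w_{t+1}$ by edges of length $s$, and take the path metric truncated at $\sup\Delta$. A path between old points through new points either has length at least $ns$, or has both ends in $w$ or both in $w'$ and length at least $2s$. So all prescribed distances are preserved, and the chain can be realized in $\U_\Delta$ over $w\cup w'$.

Finally let $J=\langle G_x,G_y\rangle$, and let $w$ be adjacent to both $x$ and $y$. The group $G$ is transitive on ordered pairs of adjacent tuples. An element of $G_x$ sends $y$ to $w$, so $G_w\leq J$. An element of $G_w$ sends $x$ to $y$. Hence the orbit $Jx$ contains $G_xy$, which is the set of all neighbours of $x$. By connectedness $J$ is transitive on the vertices. Since $J\geq G_x$, we get $J=G$.
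\end{proof}

\section{Groups with Rich Actions Are Omnigenous}\label{sec:omni}

\subsection{Degenerate actions}
Throughout this section $\cA$ denotes a finite semisimple ring of prime characteristic $p$. We write
\[
\cA=\prod_{i\in I}\End_{K_i}(V_i),\qquad V=\bigoplus_{i\in I}V_i,\qquad Z(\cA)=\prod_{i\in I}K_i,
\]
where the $K_i$ are finite fields, and view $\cA$ inside $\End_{\F_p}(V)$. Suppose a group acts on $\cA$ by ring automorphisms. By the Skolem--Noether theorem each element $g$ acts as conjugation by an additive bijection $\tilde g$ of $V$. This map permutes the $V_i$ semilinearly and is unique up to a unit of $Z(\cA)$. We take $\tilde1=\mathrm{id}$.

\begin{defn}
A finite group $E$ acting on $\cA$ is \emph{degenerate} on $\cA$ if there are $z_h\in Z(\cA)$ with $z_1=1$ and $\sum_{h\in E}z_h\tilde h=0$.
\end{defn}

For example, let $U\neq0$ be a finite $\F_p[E]$-module that is \emph{unfaithful}, meaning that its annihilator in $\F_p[E]$ is nonzero. After multiplying a relation by a group element and a scalar, we see that $E$ is degenerate on $\End_{\F_p}(U)$.

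The next proposition is the key step. Note that $E^+$ does not depend on $\cA$.

\begin{prop}\label{rank}
Let $G$ be a locally finite group with a rich action, and let $E\leq G$ be finite. There is a finite group $E^+$ with $E\leq E^+\leq G$ and the following property. If $E^+$ acts on a ring $\cA$ and $E$ is degenerate on $\cA$, then $\cA$ is an unfaithful $\F_p[E^+]$-module.
\end{prop}

\begin{proof}
Let $m=6|E|^2+1$, and take triples $x_0,\dots,x_m$ satisfying (R1)--(R3) for $E$. Put $y_i=k_ix_i$. Let $E^+$ be generated by $E$, the $k_i$, witnesses for (R2), and, for each $i$, six elements of $G_{y_i}$ inducing all permutations of $x_i$.

Let $\cA$ be as in the statement, with relation $\sum_{h\in E}z_h\tilde h=0$. Choose $\ell\in\{2,3\}$ different from $p$, and $b\in E^+$ inducing a cycle of length $\ell$ on $x_0$. Let $H$ be the pointwise stabilizer of $x_0$ in $E^+$, and put
\[
\theta=\bigl(\ell-(1+b+\dots+b^{\ell-1})\bigr)\sum_{g\in H}g\ \in\F_p[E^+].
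\]
The cosets $b^tH$, $0\leq t<\ell$, are distinct, so $\theta\neq0$. We show that $\theta\cA=0$.

Let $\varphi\in\theta\cA$. Since $b$ normalizes $H$ and $b^\ell\in H$, the element $\varphi$ is fixed by $H$ and $\sum_{t<\ell}b^t(\varphi)=0$. For $g\in E^+$ we may thus define $\varphi_{gx_0}=g(\varphi)$, so that $\tilde g\varphi_x\tilde g^{-1}=\varphi_{gx}$ for all $x\in E^+x_0$. All these operators on $V$ have the same rank $\rho$. Here ranks and dimensions are over $\F_p$. Multiplying the relation by $\varphi_x$ on the right and on the left gives
\begin{equation}\label{two}
\sum_{h\in E}\varphi_{hx}z_h\tilde h=0\qquad\text{and}\qquad\sum_{h\in E}z_h\tilde h\,\varphi_{h^{-1}x}=0.
\end{equation}

Let $N=\bigcap_{h\in E\setminus\{1\}}\ker\varphi_{hx_0}$. It has codimension at most $|E|\rho$ in $V$. The second equation in \eqref{two} gives $N\subseteq\ker\varphi_{x_0}$. Hence $N$ is invariant under the $\tilde h$ for $h\in E$. By its definition it is also invariant under the lifts of the witnesses for (R2). Therefore $N\subseteq\ker\varphi_{hx_i}$ for all $h\in E$ and all $i$.

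Define a decreasing sequence of subspaces of $V^E$ by
\[
C_i=\Bigl\{(v_h)_{h\in E}:\ \sum_{h\in E}\varphi_{hx_l}v_h=0\text{ for }1\leq l\leq i\Bigr\}\qquad(0\leq i\leq m).
\]
As $C_m\supseteq N^E$, there is $i\geq1$ such that the codimension $\delta$ of $C_i$ in $C_{i-1}$ is at most $|E|^2\rho/m$. By the first equation in \eqref{two}, $(z_h\tilde hv)_h\in C_{i-1}$ for every $v\in V$. So the projection $(v_h)\mapsto v_1$ maps $C_{i-1}$ onto $V$.

Let $\tilde k_i$ act diagonally on $V^E$. By (R3) it preserves $C_{i-1}$, and the elements of $\tilde k_iC_i$ satisfy
\[
\varphi_{y_i}v_1+\sum_{h\neq1}\varphi_{hx_i}v_h=0.
\]
Thus $(\varphi_{y_i}-\varphi_{x_i})v_1=0$ on $C_i\cap\tilde k_iC_i$, which has codimension at most $2\delta$ in $C_{i-1}$. It follows that $\rk(\varphi_{y_i}-\varphi_{x_i})\leq2\delta$.

Write $x_i=gx_0$ with $g\in E^+$. Each $gb^tx_0$ is a reordering of $x_i$, so it is the image of $x_i$ under an element of $E^+$ fixing $y_i$. Hence $\rk(\varphi_{y_i}-\varphi_{gb^tx_0})\leq2\delta$. Since $\sum_{t<\ell}\varphi_{gb^tx_0}=0$, we have
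\[
\ell\varphi_{y_i}=\sum_{t<\ell}(\varphi_{y_i}-\varphi_{gb^tx_0}).
\]
Therefore $\rho\leq6\delta\leq6|E|^2\rho/m$, which forces $\rho=0$.
\end{proof}

\subsection{Large chief factors}
We now show that a failure of omnigeny produces degenerate actions. We begin with a standard argument about self-injective rings.

\begin{lem}\label{crossed}
Let $\Lambda$ be a crossed product of a group of order $t$ over a finite field $K$, and let $W$ be a finite $\Lambda$-module.
\begin{enumerate}
\item If $\beta W$ spans a $K$-space of dimension at least $nt^2$ for every nonzero $\beta\in\Lambda$, then $W$ has a free submodule of rank $n$.
\item If $K$ is central in $\Lambda$ and $W$ is faithful, then the module $\Lambda$ embeds in $W^d$ for some $d\leq\sqrt t$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $\Lambda$ is self-injective, being a direct factor of the $\F_p$-group algebra of an extension of the given group by $K^\times$. Let $P$ be an indecomposable summand of the left module $\Lambda$, and let $\beta\neq0$ lie in its socle, which is simple. If $\beta w\neq0$, the map $x\mapsto xw$ embeds $P$ in $W$, and this embedding splits. So $W\cong P^a\oplus W'$ with $\beta W'=0$.

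In (1) we get $at\geq nt^2$, so $a\geq nt$. As $P$ occurs at most $t$ times in $\Lambda$, the Krull--Schmidt theorem gives the conclusion. In (2) we get $a\geq1$. The multiplicity of $P$ in $\Lambda$ is the degree of a matrix ring that is a quotient of the $K$-algebra $\Lambda$, so it is at most $\sqrt t$.
\end{proof}

We use the following known facts about finite simple groups. Linear groups of bounded degree have alternating sections of bounded degree only \cite[Theorem 5.7A]{DM}. So, by the classification, for each $c$ and all large $r$, a finite simple group $S$ with a section $\Alt(r)$ is either alternating of degree at least $r$, or classical with a natural module of dimension greater than $c$. In dimension greater than $12$, the automorphisms of a classical group are induced by semilinear similarities of the natural module, together with duality in the linear case \cite[\S2.1]{KL}.

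To treat the classical types uniformly, we attach to $S$ a space with a form and a ring $\cA_S$.
\begin{itemize}
\item If $S$ is symplectic, unitary or orthogonal, take its natural module $V'$ over $K$ with its form, and let $\cA_S=\End_K(V')$.
\item If $S=\mathrm{PSL}(V')$, take $V'\oplus V'^*$ with the quadratic form $(v,\lambda)\mapsto\lambda(v)$, and let $\cA_S=\End_K(V')\times\End_K(V'^*)$.
\end{itemize}
For $S=\Alt(d)$ with $d>6$, let $\cA_S=\F_2^d$. In every case $\Aut(S)$ acts faithfully on $\cA_S$. In the classical cases the lifts $\tilde g$ are semilinear similarities of the attached space.

\begin{prop}\label{chief}
For all finite groups $F\leq\Gamma$ there is $r\geq5$ with the following property. Let $F\leq E\leq L$ be finite groups such that every nontrivial element of $F$ has at least $r$ conjugates in $E$. Let $S^k$ be a chief factor of $L$, where $S$ is simple and has a section $\Alt(r)$. If $L$ does not cover $(F,\Gamma)$, then $L$ acts on a ring $\cA$, with the same kernel as on $S^k$, so that $E$ is degenerate on $\cA$.
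\end{prop}

\begin{proof}
We may assume $\Gamma\neq1$. Put
\[
f=|F|,\qquad m=2|\Gamma|,\qquad n=(m+2)(f+1),\qquad c=nf^2.
\]
Two copies of the regular action give a faithful action of $\Gamma$ on $m$ points by even permutations. Choose $r\geq c^2f^3$ so large that the alternative recalled above holds for $c$. Write $S^k=S_1\times\dots\times S_k$. The group $L$ acts on $\cA=\cA_S^k$ through $\Aut(S)\wr\Sym(k)$. Assuming that $E$ is not degenerate on $\cA$, we show that $L$ covers $(F,\Gamma)$.

\emph{Step 1: reduction to one factor.} There is $i\in I$ such that the maps $\tilde h|_{V_i}$, for $h$ in the stabilizer $E_i$ of $i$, are linearly independent over $K=K_i$. Indeed, otherwise each $i$ has a relation among these maps, which we can translate and scale so that the coefficient of $\tilde1$ is $1$. The sum of these relations over $i$ shows that $E$ is degenerate. We may replace $i$ by any index in its $E$-orbit.

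Let $S_j$ be the factor to which $V_i$ belongs, and let $F_j\leq E_j$ be its normalizers in $F$ and $E$. We apply Lemma~\ref{wreath} to the action of $L$ on the set of all lines (one-dimensional subspaces) of the spaces $V_{i'}$, $i'\in I$. The group $S_j$ fixes all lines belonging to other factors. So it suffices to find a set $Y$ of $m$ lines belonging to $S_j$ such that:
\begin{enumerate}
\item[$(\dagger)$] the $F_j$-translates of $Y$ are pairwise disjoint, and every even permutation of $Y$ is induced by an element of $S_j$ fixing the other translates pointwise.
\end{enumerate}

We will use that every $J\leq E$ with $|J|<r/f$ has an $E$-conjugate meeting $F$ trivially. This holds because, for $h\in F\setminus\{1\}$, the proportion of $g\in E$ with $g^{-1}hg\in J$ is at most $|J|/r<1/f$.

\emph{Step 2: alternating groups.} Here the lines belonging to $S_j$ are the points of its natural action, and independence means $E_i=1$. If $|E_j|\geq r/f$, the regular $E_j$-orbit of $i$ splits into at least $r/f^2\geq m$ regular $F_j$-orbits. Otherwise we may assume after conjugating that $F_j=1$, and $S_j$ has degree at least $m$. In both cases, $m$ points from distinct regular $F_j$-orbits satisfy $(\dagger)$.

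\emph{Step 3: independent translates for classical groups.} Let $J$ be the group of $h\in E_i$ for which $\tilde h|_{V_i}$ is $K$-linear. After conjugating, we may assume that $J\cap F=1$ or $|J|\geq r/f$. For $D\leq E_i$, the $K$-span $\Lambda_D$ of the maps $\tilde h|_{V_i}$, $h\in D$, is a crossed product of $D$ over $K$, by Step 1. Put $F_i=F\cap E_i$.

We claim that $\beta V_i$ spans a $K$-space of dimension at least $c$ for every nonzero $\beta\in\Lambda_{F_i}$. The isotypic components of the $K$-bimodule $\Lambda_{F_i}$ correspond to the field automorphisms induced by the $\tilde h$. So the bimodule generated by $\beta$ contains a nonzero element of a single component. Multiplying it on the right by a suitable $\tilde h^{-1}$, we get a nonzero $\beta'\in\Lambda_{J\cap F}$ whose image lies in the $K$-span of $\beta V_i$.

If $J\cap F=1$, then $\beta'$ is a scalar and has rank $\dim_KV_i>c$. Otherwise note that $\dim_K\beta'\Lambda_J\geq[J:J\cap F]\geq|J|/f$. By Lemma~\ref{crossed}(2), $\Lambda_J$ embeds in $V_i^d$ with $d\leq\sqrt{|J|}$. So $\beta'$ has rank at least $\sqrt{|J|}/f\geq c$ on $V_i$. This proves the claim.

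By Lemma~\ref{crossed}(1) there is a subspace $U\subseteq V_i$ of dimension $n$ whose translates $\tilde hU$, $h\in F_i$, are independent. The translates by $F_j$ are then independent too. Indeed $F_j=F_i$, except possibly in the linear case, where $F_j\setminus F_i$ interchanges the two summands.

\emph{Step 4: a totally singular subspace.} Let $B$ be the bilinear or Hermitian form on the space attached to $S_j$, and let $Q$ be the quadratic form when there is one. We choose independent $u_1,\dots,u_m\in U$ so that each space
\[
W_l=\operatorname{span}_K\{\tilde hu_a:h\in F_j,\ a\leq l\}
\]
is totally singular. Suppose $u_1,\dots,u_l$ are chosen, where $0\leq l<m$. Take $U'\subseteq U\cap W_l^\perp$ meeting their span trivially, of dimension at least $n-l(f+1)>2(f+1)$. The conditions $B(u,\tilde hu)=0$ for $h\in F_j$, and $Q(u)=0$, amount to at most $(f+1)[K:\F_p]$ homogeneous quadratic equations over $\F_p$. By the Chevalley--Warning theorem they have a nonzero solution $u_{l+1}\in U'$. As the $\tilde h$ are semilinear similarities preserving $W_l$, the space $W_{l+1}$ is totally singular.

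The vectors $\tilde hu_a$ form a basis of $W=W_m$. By Witt's lemma, the stabilizer of $W$ in the quasisimple classical group induces at least $\SL(W)$ on it. In the linear case it induces at least $\SL(W\cap V')\times\SL(W\cap V'^*)$. So $Y=\{Ku_1,\dots,Ku_m\}$ satisfies $(\dagger)$.
\end{proof}

\subsection{From richness to omnigeny}

\begin{thm}\label{richomni}
Every locally finite group $G$ with a rich action is omnigenous.
\end{thm}

\begin{proof}
First, every nontrivial conjugacy class of $G$ is infinite. Otherwise $G$ has a finite normal subgroup $N\neq1$. Apply richness to $N$ with $m=0$. The element $k_0$ permutes the $N$-orbits, and for each entry $a$ of $x_0$ it fixes the nonempty set $Na\setminus\{a\}$ pointwise. Hence $k_0x_0=x_0$. But $(x_0,x_0)$ is not linked.

Suppose that $G$ does not cover $(F,\Gamma)$, and let $r$ be given by Proposition~\ref{chief}. Choose a finite $E_0$ with $F\leq E_0\leq G$ in which every nontrivial element of $F$ has at least $r$ conjugates. Put $E_{t+1}=E_t^+$ for $0\leq t\leq3$, as in Proposition~\ref{rank}.

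Richness for $E_4$ gives an $r$-tuple $x$ and an element $\kappa\in G$ which fixes $hx$ for all $h\in E_4\setminus\{1\}$, such that $(x,\kappa x)$ is linked. In particular $G=\langle G_x,\kappa\rangle$. Choose a finite $P\leq G_x$ such that the finite group $L=\langle P,\kappa\rangle$ contains $E_4$ and elements inducing all permutations of $x$. Let $H=L_x$, and let $B$ be the group of elements of $L$ inducing even permutations of $x$. Then
\[
L=\langle H,\kappa\rangle\qquad\text{and}\qquad B/H\cong\Alt(r).
\]

\emph{Step 1: a chief factor.} Since $\Alt(r)$ is simple, there are consecutive terms $N<N'$ of a chief series of $L$ such that $B\cap N\leq H$ and $B\cap N'$ maps onto $B/H$. Let $X$ and $Y$ be the images of $B\cap N'$ and $H\cap N'$ in $N'/N$. Then $X/Y\cong\Alt(r)$. The group $H$ normalizes $X$ and $Y$, and it centralizes $X/Y$ because $[H,B\cap N']\leq H\cap N'$.

Thus $N'/N=S_1\times\dots\times S_k$ is nonabelian. By Lemma~\ref{simple}(1) there is $j$ such that the projections $X_j,Y_j\leq S_j$ satisfy $X_j/Y_j\cong\Alt(r)$. The normalizer $H_j$ of $S_j$ in $H$ normalizes $X_j$ and $Y_j$, and centralizes $X_j/Y_j$.

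\emph{Step 2: invariant subspaces.} By Proposition~\ref{chief}, $L$ acts on a ring $\cA$ on which $E_0$ is degenerate, with the same kernel as on $N'/N$. Define $\F_p[L]$-modules by $U_1=\cA$ and $U_{t+1}=\End_{\F_p}(U_t)$. By Proposition~\ref{rank} and induction, $U_t$ is an unfaithful $\F_p[E_t]$-module for $1\leq t\leq4$. So there are $\beta_h\in\F_p$ with $\beta_1=1$ such that $\sum_{h\in E_4}\beta_hh$ annihilates $U_4=\End(U_3)$. Applying this element to the operator by which $\kappa$ acts on $U_3$, we obtain
\[
\kappa=-\sum_{h\in E_4\setminus\{1\}}\beta_h\,h\kappa h^{-1}\qquad\text{on }U_3.
\]
Each $h\kappa h^{-1}$ on the right lies in $H$, because $\kappa$ fixes $h^{-1}x$. Hence every $H$-invariant subspace of $U_3$ is $\kappa$-invariant, and therefore $L$-invariant.

\emph{Step 3: centralizers.} We claim:
\begin{enumerate}
\item[$(\ddagger)$] if an $H_j$-invariant set $Z\subseteq S_j$ has a nontrivial element and $e_1,e_2\in S_j\setminus\{1\}$, then some element of $Z$ commutes with neither $e_1$ nor $e_2$.
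\end{enumerate}
Suppose not, and let $Z'$ be the set of $H$-conjugates of elements of $Z$. Elements of $Z'\setminus Z$ lie in other factors, so every element of $Z'$ commutes with $e_1$ or $e_2$.

The group $N'/N$ acts faithfully on $U_1$, so we may view it as a subset of $U_2$. The trace form makes $U_2$ self-dual, so $U_3\cong U_2\otimes U_2$. By Step 2, the span of $\{z\otimes z:z\in Z'\}$ is $L$-invariant. The linear map
\[
a\otimes a'\longmapsto(ae_1-e_1a)\otimes(a'e_2-e_2a')
\]
kills $z\otimes z$ exactly when $z$ commutes with $e_1$ or $e_2$. It therefore vanishes on this span. So every $S_j$-conjugate of an element of $Z$ commutes with $e_1$ or $e_2$. This contradicts Lemma~\ref{simple}(2) and proves $(\ddagger)$.

\emph{Step 4: the contradiction.} If $Y_j=1$, then $H_j$ centralizes $X_j$, and $(\ddagger)$ fails for $Z=\{e\}$ and $e_1=e_2=e\in X_j\setminus\{1\}$. So we may choose a minimal nontrivial subgroup $D\leq Y_j$ normalized by $H_j$ and $X_j$. It is characteristically simple.

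By $(\ddagger)$ with $Z=D$, the centralizer of $D$ in $S_j$ is trivial. In particular $D$ is a direct product of nonabelian simple groups. If there were at least two factors, $(\ddagger)$ would fail for their union $Z$, with $e_1$ and $e_2$ in different factors. So $D$ is simple, and $X_j/D$ embeds in $\operatorname{Out}(D)$. The latter group is solvable by the Schreier conjecture, a consequence of the classification. But $X_j/D$ maps onto $X_j/Y_j\cong\Alt(r)$, a contradiction.
\end{proof}

\section{Dense Locally Finite Subgroups}\label{sec:final}

\subsection{The characterization}
We use the coherent extension theorem of Siniora--Solecki \cite{SS}. It says that in a free amalgamation class in a finite relational language, every member $Y$ has an extension $Y'$ in the class with the following property. Each partial automorphism $q$ of $Y$ extends to some $\hat q\in\Aut(Y')$, in such a way that $\widehat{qq'}=\hat q\hat q'$ whenever $\rng q'=\dom q$.

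\begin{proof}[Proof of Theorem~\ref{thmB}]
The implication (ii)$\Rightarrow$(i) follows from Proposition~\ref{denserich} and Theorem~\ref{richomni}.

For (iii)$\Rightarrow$(i), let $F\leq G$ and $\Gamma\geq F$ be finite. As $G$ is infinite, $F$ lies in arbitrarily large finite subgroups, so it has infinitely many regular orbits. Let $Y$ consist of $|\Gamma|$ points from distinct regular $F$-orbits. By high transitivity, Lemma~\ref{wreath} applies.

Now assume (i). In case (a), (ii) is \cite[Theorem 5.3]{EGLM}. We adapt that proof to a structure $M$ which is either as in case (b) or a countably infinite pure set. Suppose a finite $L\leq G$ acts on a finite substructure $Y\subseteq M$ and has a regular orbit. Let $g\in G$, and let $q$ be a finite partial automorphism of $M$.

Put $L_1=\langle L,g\rangle$. The induced action of $L_1$ on $[L_1:L]$ mutually unrelated copies of $Y$ is faithful and extends the action of $L$ on $Y$. Realize the resulting structure as $Y_1\subseteq M$, with $Y\subseteq Y_1$. Apply the coherent extension theorem to $Y_1\cup\dom q\cup\rng q$. We obtain a finite extension $Y_2$ and an embedding $L_1\to\Aut(Y_2)$ extending the action on $Y_1$, and $q$ extends to an element of $\Aut(Y_2)$.

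By omnigeny this embedding extends to an epimorphism $L_2\to\Aut(Y_2)$ for some finite $L_2$ with $L_1\leq L_2\leq G$. Add to $Y_2$ a regular $L_2$-orbit which is flat and free from $Y_2$, and realize the result in $M$ over $Y_1\cup\dom q\cup\rng q$. We have extended $(L,Y)$ to a pair of the same kind in which the group contains $g$ and an element extending $q$.

Start with the trivial group acting on one point, and iterate through all $g$ and $q$. The union is an action of $G$ on $M$ with dense image, in which every finite subgroup has a regular orbit. In particular it is faithful. This proves (ii) in case (b), and (iii) when $M$ is a pure set.
\end{proof}

\subsection{Examples}
The following criterion rests on a commutator estimate of the kind introduced by Bochert.

\begin{prop}\label{notomni}
Let $G$ be a locally finite permutation group. Suppose that $G$ has a subgroup $F\cong\Sym(13)$ each of whose orbits is a fixed point or a copy of the natural action. Then $G$ is not omnigenous.
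\end{prop}

\begin{proof}
Let $q>104$ be a prime with $q\not\equiv1\pmod{13}$, and let $\Gamma=\SL_{13}(q)$. This group is simple, and $\mathrm{GL}_{13}(q)$ is its direct product with the scalars. Embed $F$ in $\Gamma$ by permutation matrices multiplied by their signs.

For $a\in\Gamma\setminus\{1\}$, the condition that $a$ commute with $g\,a\operatorname{adj}(g)$ is a system of polynomial equations of degree $13$ in the matrix $g$, and some $g\in\Gamma$ fails it. More than a quarter of all matrices are invertible. So, by the Schwartz--Zippel bound, $a$ commutes with a random conjugate of itself with probability at most $52/q<1/2$.

Suppose a finite $L$ with $F\leq L\leq G$ has an epimorphism $\pi:L\to\Gamma$ which is the identity on $F$. By Lemma~\ref{simple}(1), $\pi$ factors through the action of $L$ on one orbit $O$. Choose $a\in L\setminus\ker\pi$ moving the least possible proportion $\varepsilon$ of $O$. Comparison with a transposition of $F$ gives $0<\varepsilon\leq2/13$.

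For random $g\in L$, the supports of $a$ and $gag^{-1}$ in $O$ have on average $\varepsilon^2|O|$ common points. So with probability at least $1/2$ they have at most $2\varepsilon^2|O|$. Hence some such $g$ also satisfies $\pi([a,gag^{-1}])\neq1$. The support of a commutator is at most three times as large as the intersection of the two supports. Thus this commutator moves at most $6\varepsilon^2|O|<\varepsilon|O|$ points, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
By Theorems~\ref{thmA} and~\ref{thmB}, we need the groups to be locally finite and MIF but not omnigenous.

(1) Countable locally finite MIF $p$-groups exist by Jacobson \cite{J}; see also \cite[\S6.2]{EGLM}. A $p$-group does not cover $(1,\Gamma)$ when $\Gamma$ is not a $p$-group.

(2) Let $\varphi$ be the homeomorphism and $x_0$ the base point of the semi-orbit. The stabilizer is locally finite and MIF, as recorded in \cite[\S6.2]{EGLM}. Choose a nonempty clopen set $C$ such that $C,\varphi C,\dots,\varphi^{12}C$ are pairwise disjoint and avoid $x_0$. Each column $\{y,\varphi y,\dots,\varphi^{12}y\}$ with $y\in C$ is contained in the semi-orbit or disjoint from it. So the copy of $\Sym(13)$ that permutes the levels by powers of $\varphi$ lies in the stabilizer, and Proposition~\ref{notomni} applies.
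\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thmB} accounts for the highly transitive actions in which all finite subgroups have regular orbits. The groups of Corollary~\ref{corC}(2) are highly transitive and MIF, but have no such action.

\begin{ques}
Which countable locally finite groups embed densely in $S_\infty$? Which embed densely in the isometry group of a given ultrametric Urysohn space?
\end{ques}

Our proof of Theorem~\ref{richomni} depends on local finiteness throughout. So the general form of Question~2 of \cite{EGLM} is not settled here.

\begin{ques}
Do the groups $\Iso(\U_\Delta)$ with $|\Delta|\geq2$ all have the same countable dense subgroups, up to isomorphism?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BM} M. Bhattacharjee and D. Macpherson, \emph{A locally finite dense group acting on the random graph}, Forum Math. 17 (2005), 513--517.

\bibitem{CV} P. J. Cameron and A. M. Vershik, \emph{Some isometry groups of the Urysohn space}, Ann. Pure Appl. Logic 143 (2006), 70--78.

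\bibitem{DeM} S. Delcroix and U. Meierfrankenfeld, \emph{Locally finite simple groups of $1$-type}, J. Algebra 247 (2002), 728--746.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{EGLM} M. Etedadialiabadi, S. Gao, F. Le Ma\^itre and J. Melleray, \emph{Dense locally finite subgroups of automorphism groups of ultraextensive spaces}, Adv. Math. 391 (2021), 107966. Numbering follows arXiv:2004.14138.

\bibitem{FLMM} P. Fima, F. Le Ma\^itre, J. Melleray and S. Moon, \emph{Homogeneous actions on Urysohn spaces}, arXiv:1805.02477.

\bibitem{GL} S. Gao and F. Li, \emph{On the isomorphism relation for omnigenous locally finite groups}, arXiv:2507.03907.

\bibitem{GR} S. Gao and X. Ren, \emph{The amalgamation property and Urysohn structures in continuous logic}, arXiv:2302.05867.

\bibitem{HZ} B. Hartley and A. E. Zalesski\u{\i}, \emph{Confined subgroups of simple locally finite groups and ideals of their group rings}, J. London Math. Soc. 55 (1997), 210--230.

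\bibitem{HO} M. Hull and D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. 216 (2016), 307--353.

\bibitem{J} B. Jacobson, \emph{A mixed identity-free elementary amenable group}, Comm. Algebra 49 (2021), 235--241.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, London Math. Soc. Lecture Note Series 129, Cambridge University Press, 1990.

\bibitem{P} V. Pestov, \emph{The isometry group of the Urysohn space as a L\'evy group}, arXiv:math/0509402.

\bibitem{SS} D. Siniora and S. Solecki, \emph{Coherent extension of partial automorphisms, free amalgamation and automorphism groups}, J. Symb. Log. 85 (2020), 199--223.

\bibitem{U} V. V. Uspenskij, \emph{On the group of isometries of the Urysohn universal metric space}, Comment. Math. Univ. Carolin. 31 (1990), 181--182.

\end{thebibliography}

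\end{document}
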